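\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\epsilon}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Global stability and pointwise decay for plane wave trains of wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
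We study localized perturbations of the plane waves $\gamma(t-x_1)$ of the wave map equation on $\R^{1+3}$. The target and the amplitude are arbitrary, and the profile need not decay. If the curvature tensor contracted with $\gamma'$ averages to zero under parallel transport, at a power rate, we prove that small perturbations are global and decay like $t^{-1}$, with faster decay inside the light cone. For periodic waves this condition is also necessary for the decay estimate. We then consider null totally geodesic maps into spheres and hyperbolic spaces, which violate the condition. Although their linearization is the free wave equation, we show that arbitrarily small perturbations fail to decay at the rate $t^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stability of plane waves for wave maps $\phi:\R^{1+3}\to\cM$. For every curve $\gamma$ in the Riemannian manifold $\cM$, the map $\gamma(t-x_1)$ is an exact solution. We are interested in wave trains, for which $\gamma$ keeps moving forever, for instance around a closed curve. A localized perturbation of such a solution never leaves the region occupied by the wave. Our first goal is to prove global existence and decay under a geometric condition on $\gamma$. Our second goal is to show what goes wrong without that condition.

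Section 2 fixes notation, derives the equation for the perturbation, and states the main theorems. Section 3 contains estimates for the fundamental solution, which we use in Section 4 to prove global existence and decay. Section 5 shows that our condition is necessary, and Section 6 treats geodesics.

\subsection{Statement of the result}

Let $u=t-x_1$ and $v=t+x_1$, and write $\phi=\exp_{\gamma(u)}\psi$. In a frame parallel along $\gamma$, the perturbation satisfies
\begin{equation}\label{intro}
\Box\psi=4R(\psi,\gamma'(u))\,\pa_v\psi+\text{cubic terms},
\end{equation}
where $R$ is the curvature tensor of $\cM$. Thus every plane wave is linearly stable. However, the quadratic term contains $\psi$ undifferentiated and violates the null condition. Moreover, its coefficient does not decay, and it grows when differentiated by the standard scaling field or by most Lorentz fields.

We show that decay is governed by the mean value of this coefficient. If the mean vanishes at a power rate, then small perturbations are global, are $O(t^{-1})$ everywhere, and are $O(t^{-1-\kappa})$ for $|x|\le t/2$. If the mean is nonzero, the last bound is false. This gives an exact criterion for periodic waves, in any target. For example, on $\mathbb S^2$ the wave along a simple closed curve is asymptotically stable whenever the curve does not bisect the area.

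Along a great circle, or a geodesic of hyperbolic space, even the $t^{-1}$ rate is lost. There are arbitrarily small perturbations for which either a singularity forms or $\sup t|\psi|$ exceeds any prescribed constant. We do not determine whether these solutions remain smooth for all time.

The stability proof commutes \eqref{intro} only with translations and with symmetries that fix $u$. In coordinates adapted to these symmetries, the fundamental solution is a superposition of averages over circles. Large circles give decay by themselves. For small circles we integrate by parts in $u$ and use the oscillation of the coefficient. The result for geodesics comes from a monotone quantity that is negative for suitable small data, but would tend to zero on average if the solution decayed like $t^{-1}$.

\subsection{History}

Small perturbations of constant maps are covered by the work of Christodoulou \cite{Ch} and Klainerman \cite{K} on the null condition. Sideris \cite{S} proved the stability of large, decaying wave maps with values in a geodesic; see \cite{Y} for other decaying solutions of equations with null structure.

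The closest results on plane waves are those of Anderson and Zbarsky \cite{AZ1}. For semilinear systems with the null condition, they obtained stability and instability criteria when the profile is compactly supported. For the membrane equation, see Abbrescia and Wong \cite{AW}, who also assume bounded width, and Liu and Zhou \cite{LZ}. The one-dimensional case is treated in \cite{CS}. Null forms with bounded, non-decaying coefficients were handled in \cite{AZ2}, but that theorem does not allow the quadratic term in \eqref{intro}.

The non-decaying wave maps whose stability has been studied are the totally geodesic maps $\gamma(\ell(t,x))$, with $\gamma$ a geodesic and $\ell$ linear. Abbrescia and Chen \cite{AC} proved stability in space forms when $d\ell$ is timelike or spacelike, under a sign condition on the curvature. Two space dimensions and more general targets were considered in \cite{DW}, \cite{DMZ}. In these papers the normal components of the perturbation solve Klein--Gordon equations. The remaining case in the classification of \cite{DMZ}, where $d\ell$ is null and the mass vanishes, is excluded from all of them. It is the subject of Theorem \ref{thm:geo}.

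Several of our tools are known. Weighted $L^\infty$ bounds for the fundamental solution go back to John \cite{J}. We combine them with energy bounds, and use a scaling field to gain decay for derivatives, as in \cite{MTT} and \cite{LT}. Interpolation between energy and pointwise bounds is used in a similar way in \cite{AZ2}, and vector fields adapted to a travelling wave appear in \cite{LZ}. The multipliers in Section 6 are analogues of the $r^p$ multipliers of \cite{DR}, and the sign argument is related to Glassey's use of negative energy \cite{G}.

\section{Notation and statement of the main theorems}

\subsection{Notation}

We write $\Box=-\pa_t^2+\Delta$, $\pa=(\pa_t,\nabla_x)$, $Q_0(f,g)=-f_tg_t+\nabla f\cdot\nabla g$, and
\[
r=|x|,\qquad q=t-r,\qquad u=t-x_1,\qquad v=t+x_1,\qquad y=(x_2,x_3).
\]
Perturbations are prescribed at $t=3$ and are supported in $\{r\le1\}$. This can always be arranged by a translation and a dilation. The solution is then supported in
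\[
\cK=\{t\ge3,\ q\ge2\}.
\]
In $\cK$ we use the Rosen coordinates $(u,w,z)$ and the weight $\Lambda$, given by
\[
w=\frac{t^2-r^2}{u},\qquad z=\frac yu,\qquad \Lambda=\frac{2t}{u}=\jz^2+\frac wu,\qquad \jz^2=1+|z|^2 .
\]
The Minkowski metric becomes $-du\,dw+u^2|dz|^2$, and $dt\,dx=\frac12u^2\,du\,dw\,dz$. In $\cK$ we have
\begin{equation}\label{weights}
u\ge2,\qquad \tfrac12q\Lambda\le w\le q\Lambda,\qquad \jz^2\le\Lambda\le w\le2t,\qquad q\le w,\qquad t\le uw.
\end{equation}
The initial disc $\cK\cap\{t=3\}$ lies in $\{u\le4,\ w\le4\}$.

The symbols $\pa_u,\pa_v,\pa_y$ refer to the coordinates $(u,v,y)$. Our commuting vector fields are
\[
Z=\{\pa_u,\pa_v,\pa_{y_i},J_i,D\},\qquad J_i=u\pa_{y_i}+2y_i\pa_v,\qquad D=2v\pa_v+y\cdot\pa_y,\qquad i=1,2.
\]
They commute with $\Box$ and $\pa_v$, except that $[\Box,D]=2\Box$ and $[\pa_v,D]=2\pa_v$. Also $[Z,\pa]$ is a constant combination of derivatives, and $Zu\in\{0,1\}$. Let $L$ denote the $u$-derivative at fixed $(w,z)$. Then
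\[
L=\pa_u+z\cdot\pa_y+|z|^2\pa_v,\qquad \pa_w=\pa_v,\qquad \pa_{z_i}=J_i,\qquad D=2w\pa_w+z\cdot\pa_z.
\]
Consequently
\begin{equation}\label{box}
-u\,\Box f=(4L\pa_w-u^{-2}\Delta_z)(uf),
\end{equation}
\begin{equation}\label{dv}
|\pa_vf|\ls\frac{\jz}{w}|Zf|\ls\frac1q|Zf|\quad\text{in }\cK.
\end{equation}

\subsection{The equation for the perturbation}

We assume that $\cM$ is complete, that $R$ and its covariant derivatives are bounded, and that $\gamma'$ and its covariant derivatives are bounded. If $\gamma$ is periodic, any smooth target is allowed, since only a compact neighborhood of $\gamma$ is involved.

Let $e_a(u)$ be a parallel orthonormal frame along $\gamma$, and let $E(u,\psi)=\exp_{\gamma(u)}(\psi^ae_a(u))$. For small $|\psi|$ define $\Gamma$ and $B$ by
\[
\nabla_a\pa_bE=\Gamma^c_{ab}\,\pa_cE,\qquad \nabla_u\pa_aE=B^c_a\,\pa_cE.
\]
By the Jacobi equation, $\Gamma$ and $B$ have bounded derivatives of all orders. Since $\Box u=Q_0(u,u)=0$ and $Q_0(u,f)=-2\pa_vf$, the map $\phi=E(u,\psi)$ is a wave map exactly when
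\[
\Box\psi^c+\Gamma^c_{ab}Q_0(\psi^a,\psi^b)=4B^c_a\,\pa_v\psi^a .
\]
At $\psi=0$ both $\Gamma$ and $B$ vanish for all $u$. Hence $\nabla_b\nabla_u\pa_aE=R(e_b,\gamma')e_a$ there. Let
\[
\cR(u)[X,Y]=R(X,\gamma'(u))Y,
\]
regarded through the frame as a bilinear map $\R^n\times\R^n\to\R^n$. We obtain a system of the form
\begin{equation}\label{sys}
\Box\psi=\cN(\psi):=F(u)[\psi,\pa_v\psi]+\cC(u,\psi,\pa\psi),
\end{equation}
with $F=4\cR$. Here $\cC$ vanishes to third order at $(\psi,\pa\psi)=0$. All derivatives of $F$ and $\cC$ are bounded uniformly in $u$, for $(\psi,\pa\psi)$ near zero.

\subsection{Statement of the main theorems}

\begin{theorem}[Main theorem]\label{thm:main}
Let $\cM$ and $\gamma$ be as above.

\emph{(i)} Assume that for some $0<\sigma\le1$
\begin{equation}\label{nonres}
\Big|\int_0^u\cR(s)\,ds\Big|\ls u^{1-\sigma},\qquad u\ge2.
\end{equation}
Then there is $\kappa>0$ such that the following holds for every large integer $K$. If the data $(\psi,\pa_t\psi)|_{t=3}$ are smooth, supported in the unit ball, and of sufficiently small norm $\eps$ in $H^{2K-1}\times H^{2K-2}$, then the wave map $\phi=E(u,\psi)$ is smooth for all $t\ge3$. In $\cK$ it satisfies
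\begin{equation}\label{decay}
\sum_{|I|\le K}|Z^I\psi|\ls\frac\eps t\min\Big\{1,\Big(\frac tu\Big)^{1/8}(t-r)^{-\kappa}\Big\}.
\end{equation}

\emph{(ii)} Assume instead that $\bar\cR=\lim_{u\to\infty}u^{-1}\int_0^u\cR$ exists and is nonzero. Then there are smooth data supported in the unit ball, and $c>0$, with the following property. For each $p\ge1$ and all small $\eps$, the solution whose data are $\eps$ times these exists up to $T=\eps^{-p}$, and
\[
|\psi(T,0)|\ge c\,\eps^2\,T^{-1}.
\]
In particular, \eqref{decay} fails for every $\kappa>0$.
\end{theorem}

\begin{remark}[Periodic waves]
If $\gamma$ is periodic, then $\cR$ changes over one period by the orthogonal action of the holonomy on tensors. Hence $\bar\cR$ exists, and it is the holonomy-invariant part of the average over one period. Also $\int_0^u(\cR-\bar\cR)$ is bounded. Thus \eqref{decay} holds for all small data if and only if $\bar\cR=0$.

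If $\cM$ is a surface or a space form, with curvature $k$, then $\cR[X,Y]=k(\langle\gamma',Y\rangle X-\langle X,Y\rangle\gamma')$. In a non-flat space form, the criterion therefore says that the curve traced in $\R^n$ by rolling $\cM$ along $\gamma$ is bounded. On an oriented surface it holds whenever the holonomy of $\gamma$ is nontrivial. By Gauss--Bonnet, this includes every simple closed curve on $\mathbb S^2$ that does not enclose area $2\pi$.
\end{remark}

Our second theorem concerns null totally geodesic maps. We write $d$ for the distance in $\cM$.

\begin{theorem}\label{thm:geo}
Let $\cM=\mathbb S^n$ or $\mathbb H^n$ with $n\ge2$, and let $\gamma$ be a unit speed geodesic. There are smooth data, equal to those of $\gamma(u)$ outside the unit ball and converging to them in $C^\infty$ as $\eps\to0$, such that for all small $\eps$ no global smooth wave map with these data satisfies both
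\begin{equation}\label{both}
\sup_{t\ge3,\,x}t^{7/8}d(\phi,\gamma(u))\le1\qquad\text{and}\qquad\sup_{t\ge3,\,x}t\,d(\phi,\gamma(u))<\infty .
\end{equation}
In particular, for each $p\ge1$ and all small $\eps$, either the solution becomes singular or $\sup t\,d(\phi,\gamma(u))>\eps^{-p}$.
\end{theorem}

\begin{remark}[The asymptotic system]
Put $\Psi=u\psi$, and discard $u^{-2}\Delta_z\Psi$ and the cubic terms. This gives the asymptotic system $uL\pa_w\Psi=-\cR[\Psi,\pa_w\Psi]$. Since $\cR[\Psi,\cdot\,]$ is skew, $|\pa_w\Psi|$ is independent of $u$, so solutions starting from a compactly supported profile stay bounded. The asymptotic system, on which the weak null condition of \cite{LR} is based, thus suggests $|\psi|\ls\eps t^{-1}$. Theorem \ref{thm:geo} shows that this prediction is wrong.
\end{remark}

\section{Estimates for the fundamental solution}

For a function $g(u,w,z)$, let $M_\rho g(u,w,z)$ be the average of $g(u,w,\cdot)$ over the circle of radius $\rho$ centered at $z$. Functions supported in $\cK$ are extended by zero.

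\begin{lemma}\label{lem:rep}
Suppose that $f$ has zero data at $t=3$ and that $g=-u\Box f$ is supported in $\cK$. Then in $\cK$
\begin{equation}\label{rep}
uf(u,w,z)=\frac14\int_2^u\!\int_2^wM_\rho g(u',w',z)\,dw'\,du',\qquad\rho^2=(w-w')\Big(\frac1{u'}-\frac1u\Big).
\end{equation}
\end{lemma}

\begin{proof}
The forward fundamental solution of $-\Box$ is $\frac1{2\pi}\delta\big((t-t')^2-|x-x'|^2\big)$ for $t>t'$. We have
\[
(t-t')^2-|x-x'|^2=(u-u')(w-w')-uu'|z-z'|^2 .
\]
Integration in $z'$ therefore produces $\frac{\pi}{uu'}M_\rho$. Now use $dt'dx'=\frac12u'^2du'dw'dz'$.
\end{proof}

\begin{lemma}\label{lem:est}
Let $c>0$, and let $g$ be supported in $\cK$ with $|g|\le u^{-1}w^{-1-c}\jz^{-5/2}$. For $(u,w,z)\in\cK$ and $2\le u_1\le u$, we have
\begin{equation}\label{est}
\int_2^{u_1}\!\int_2^wM_\rho|g|\,dw'\,du'\ls_c\frac{\log(2+u_1/w)}{\jz^2+w/u_1}.
\end{equation}
\end{lemma}

\begin{proof}
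Fix $w'$, and set $s=w-w'$ and $b=s/u_1$. Since $s/u'=\rho^2+s/u$, we have
\[
\frac{du'}{u'}=-\frac{d(\rho^2)}{s/u'},\qquad\frac s{u'}\ge\frac12(\rho^2+b).
\]
Using polar coordinates centered at $z$, we obtain
\begin{equation}\label{circ}
\int_2^{u_1}M_\rho\big(\langle\cdot\rangle^{-5/2}\big)\frac{du'}{u'}\ls\int_{\R^2}\frac{\langle z'\rangle^{-5/2}\,dz'}{|z-z'|^2+b}\ls\frac{\log(2+1/b)}{\jz^2+b}.
\end{equation}
The last inequality is clear if $b\ge\jz^2$. Otherwise, the set $|z-z'|\ge\jz/2$ contributes $O(\jz^{-2})$, and its complement contributes $O(\jz^{-5/2}\log(1+\jz^2/b))$.

We now integrate \eqref{circ} against $w'^{-1-c}dw'$. For $w'\le w/2$ we have $s\sim w$, which gives \eqref{est}. For $w'\ge w/2$ we use
\[
\jz^2+\frac s{u_1}\gtrsim\frac{1+s}{w}\Big(\jz^2+\frac w{u_1}\Big),\qquad\log\Big(2+\frac{u_1}s\Big)\le\log\Big(2+\frac{u_1}w\Big)+\log\frac ws .
\]
This part is then bounded by $w^{-c}\log^2w$ times the right side of \eqref{est}.
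\end{proof}

Given $0<\sigma\le1$, we fix the parameters and the weight
\[
\nu=\frac\sigma{20},\qquad\kappa=\frac\nu{16},\qquad\eta=\frac\kappa{10},\qquad m=\Lambda^{-7/8}w^{-\kappa}.
\]

\begin{lemma}\label{lem:cubic}
If $|g|\le u^{-1-3\kappa/2}w^{-1-\kappa/2}\jz^{-5/2}$, then the integral in \eqref{rep} is $O(\min\{\Lambda^{-1},m\})$.
\end{lemma}

\begin{proof}
For dyadic $U$, apply Lemma \ref{lem:est} to the region $U/2\le u'\le U$, with $u_1=\min\{U,u\}$. Its contribution is $O(U^{-3\kappa/2}\log(2+U)/\Lambda_U)$, where
\[
\Lambda_U=\jz^2+w/u_1\ge\max\{\Lambda,w/U\}.
\]
Hence $\Lambda_U^{-1}\le\min\{\Lambda^{-1},U^\kappa m\}$, and we can sum over $U$.
\end{proof}

\section{The proof of global existence and decay}

Fix an integer $K\ge6+6/\eta$, and let $N=2K-2$. For $\psi$ supported in $\cK$, let $\|\psi\|_\cX$ be the smallest $\delta$ such that
\begin{align}
\|\pa Z^I\psi(t)\|_{L^2}&\le\delta\,t^{1/2},&&|I|\le N,\label{X1}\\
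|Z^I\psi|&\le\delta\,m/u,&&|I|\le K+1,\label{X2}\\
|Z^I\psi|&\le\delta/t,&&|I|\le K.\label{X3}
\end{align}
Since $m/u=\Lambda^{1/8}w^{-\kappa}/(2t)$, Theorem \ref{thm:main}(i) follows from the next result and \eqref{weights}.

\begin{theorem}\label{thm:sys}
Consider any system of the form \eqref{sys}. Assume that
\[
\Big|\int_2^uF\Big|\le Au^{1-\sigma}\quad\text{for }u\ge2,
\]
where $A\ge1$. Take smooth data supported in the unit ball, with norm at most $\eps$ in $H^{N+1}\times H^N$. Let $\psi^{\rm lin}$ be the free wave with these data. If $A\eps$ is sufficiently small, then the solution is global and smooth, and
\[
\|\psi\|_\cX\ls\eps,\qquad\|\psi-\psi^{\rm lin}\|_\cX\ls A\eps^2 .
\]
The constants depend on $\sigma$, $K$ and the bounds for $F$, $\cC$ and their derivatives, but not on $A$.
\end{theorem}

A free wave with data in the unit ball at $t=3$ is supported in $2\le q\le4$, where $\Lambda^{-1}\ls m$. By Kirchhoff's formula, it satisfies
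\begin{equation}\label{free}
|uf|\ls\min\{\Lambda^{-1},m\}\,\|(f,\pa_tf)(3)\|_{H^3\times H^2}.
\end{equation}
Thus $\|\psi^{\rm lin}\|_\cX\ls\eps$. The main step is the following estimate.

\begin{proposition}\label{prop}
Let $\psi,\tilde\psi$ be smooth, with $\cX$ norms at most $\delta\ll1$, and suppose that $\Box\psi=\cN(\tilde\psi)$. Then the solution of $\Box\xi=\cN(\psi)$ with zero data satisfies $\|\xi\|_\cX\ls A\delta^2$.
\end{proposition}

We prove the proposition in the next four subsections. The expression $Z^I\cN(\psi)$ is a linear combination of $Z^I\cC$ and of quadratic terms
\begin{equation}\label{quad}
F^{(j)}(u)[Z^{I_1}\psi,\pa_vZ^{I_2}\psi],\qquad|I_1|+|I_2|\le|I|.
\end{equation}
In turn, $Z^I\cC$ is a sum of products, with bounded coefficients, of at least three factors of the form $Z^J\psi$ or $Z^J\pa\psi$. The orders $|J|$ in each product add up to at most $|I|$.

\subsection{The energy estimate}

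For $f$ supported in $\cK$, integration by parts in $r$ gives the Hardy inequality (see \cite{L})
\[
\|q^{-1}f\|_{L^2}\le2\|\pa_rf\|_{L^2}.
\]
Let $|I|\le N$. If $|I_1|\le K$ in \eqref{quad}, we apply \eqref{X3} to the first factor. Otherwise $|I_2|<K$, so $|\pa_vZ^{I_2}\psi|\ls\delta/(tq)$ by \eqref{dv}, and we apply Hardy's inequality to the first factor. In the cubic terms all factors but one are $O(\delta/t)$, and $\|f\|_{L^2}\ls t\|\pa f\|_{L^2}$. Hence
\begin{equation}\label{energy}
\|Z^I\cN(\psi)(t)\|_{L^2}\ls\frac\delta t\sum_{|J|\le N}\|\pa Z^J\psi(t)\|_{L^2}\ls\delta^2t^{-1/2}.
\end{equation}
By the equation and \eqref{energy}, the derivatives of $\xi$ of order at most $N+1$ are $O(\delta^2)$ in $L^2$ at $t=3$. The energy inequality now gives \eqref{X1} for $\xi$, with constant $O(\delta^2)$.

\subsection{Interpolation}

We claim that
\begin{equation}\label{interp}
|Z^I\psi|\ls\delta\,t^\eta\,m/u,\qquad|I|\le K+4.
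\end{equation}
By Sobolev embedding and \eqref{X1}, we have $|Z^I\psi|\ls\delta t^{1/2}\ls\delta t^2m/u$ for $|I|\le N-1$.

Starting from a point of $\cK$, flow along one of the fields $Z$ for unit time, in a direction in which $t$ does not decrease. At those points of the segment that lie in $\cK$, the quantities $t,u,w,\Lambda$ are comparable to their initial values. Indeed, translations change $t,u,q$ by bounded factors, $J_i$ translates $z$, and $D$ dilates $w$ and $z$. At the other points $\psi$ vanishes.

On this segment we apply the Landau--Kolmogorov inequality
\[
|f'(0)|\ls\|f\|_{L^\infty(0,1)}^{1-1/\ell}\,\|f\|_{C^\ell[0,1]}^{1/\ell},\qquad\ell=K-6,
\]
to $f=Z^I\psi$, successively for $|I|=K+1,K+2,K+3$. Starting from \eqref{X2}, each application gains one vector field and loses at most $t^{2/\ell}$. Since $6/\ell\le\eta$, this proves \eqref{interp}. The same bound holds for $\tilde\psi$.

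\subsection{The cubic terms and the large circles}

From now on $|I|\le K+1$. By \eqref{free}, the data of $Z^I\xi$ make an acceptable contribution. It remains to bound the integral \eqref{rep} for each term of $uZ^I\cN(\psi)$. We need the bound $O(A\delta^2m)$, and also $O(A\delta^2\Lambda^{-1})$ when $|I|\le K$.

Since $u^{-1}\le\Lambda/w$, we have $u^{-1}\le u^{-2\kappa}\Lambda w^{-1+2\kappa}$. Using \eqref{interp} and $t\le uw$, we get
\begin{equation}\label{cubic}
u|Z^I\cC|\ls\delta^3t^{3\eta}u^{-2}m^3\ls\delta^3u^{-1-3\kappa/2}w^{-1-\kappa/2}\jz^{-5/2}.
\end{equation}
Lemma \ref{lem:cubic} thus handles the cubic terms.

After multiplication by $u$, the term \eqref{quad} becomes $u^{-1}F^{(j)}(u)h$, where
\[
h=\Psi_1\otimes\pa_w\Psi_2,\qquad\Psi_i=uZ^{I_i}\psi .
\]
By \eqref{dv}, \eqref{X2} and \eqref{interp},
\begin{equation}\label{h}
|h|\ls\delta^2t^\eta m^2\frac{\jz}{w}\ls\delta^2u^\eta w^{-1-\kappa}\jz^{-5/2}.
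\end{equation}
If $|I|\le K$, we do not need \eqref{interp}, and the factor $u^\eta$ can be omitted.

We split the integral \eqref{rep} at $u_*=4w^{1-\nu}$. By Lemma \ref{lem:est}, with $u_1=\min\{u,u_*\}$, the part $u'\le u_*$ is bounded by a constant times
\[
\frac{\delta^2w^\eta}{\Lambda+w^\nu}\ls\delta^2\Lambda^{-7/8}w^{\eta-\nu/8}\le\delta^2m .
\]
If $|I|\le K$, the factor $w^\eta$ is absent, and we also get the bound $\delta^2\Lambda^{-1}$.

\subsection{The small circles}

It remains to estimate, when $u>u_*$,
\begin{equation}\label{osc}
\int_{u_*}^uF^{(j)}(u')\,P(u')\,\frac{du'}{u'},\qquad P(u')=\int_2^wM_\rho h(u',w',z)\,dw' .
\end{equation}
This integral involves only points of the region $\Omega=\{u>4,\ w\le u^{1+2\nu}\}$. The region $\Omega$ does not meet the initial disc, so $h$ is smooth there.

In $\Omega\cap\cK$ we have $t\le u^3$, and therefore $t^\eta\le u^\nu$. Let $\Psi$ be $\Psi_1$ or $\Psi_2$. Since $\pa_{z_i}=J_i$, the bounds \eqref{interp} and \eqref{dv} give
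\[
|\pa_z^\alpha\Psi|\ls\delta u^\nu\jz^{-7/4},\qquad|\pa_z^\alpha\pa_w\Psi|\ls\delta u^\nu w^{-1}\jz^{-3/4},\qquad|\alpha|\le2.
\]
To estimate $L\Psi$ we use the equation $\Box\psi=\cN(\tilde\psi)$. We combine \eqref{box} with \eqref{cubic} and \eqref{h} for $\tilde\psi$, and note that $u^{-2}\le u^{-1+2\nu}w^{-1}$ in $\Omega$. This gives the first of the bounds
\[
|L\pa_w\Psi|\ls\delta u^{-1+3\nu}w^{-1}\jz^{-7/4},\qquad|L\Psi|\ls\delta u^{-1+4\nu}\jz^{-7/4}.
\]
The second follows by integrating from $w=2$, where $\Psi$ vanishes. Therefore, in $\Omega$,
\begin{equation}\label{h2}
|h|+|\Delta_zh|\ls\delta^2u^{2\nu}w^{-1}\jz^{-5/2},\qquad|Lh|\ls\delta^2u^{-1+5\nu}w^{-1}\jz^{-5/2}.
\end{equation}

By the divergence theorem, the derivative of $M_\rho h$ with respect to $\rho^2$ is $\frac14\bar M_\rho\Delta_zh$, where $\bar M_\rho$ is the average over the disc. Hence
\[
P'(u')=\int_2^w\Big(M_\rho Lh-\frac{w-w'}{4u'^2}\,\bar M_\rho\Delta_zh\Big)\,dw' .
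\]
For $u'\ge u_*$ we have $\rho^2\le w/u'\le u'^{2\nu}$. So for $|z'-z|\le\rho$,
\[
\Lambda(u,w,z)\le\jz^2+u'^{2\nu}\ls u'^{2\nu}\langle z'\rangle^2 .
\]
Together with \eqref{h2}, this yields
\[
|P(u')|+u'|P'(u')|\ls\delta^2u'^{10\nu}\Lambda^{-1}=\delta^2u'^{\sigma/2}\Lambda^{-1}.
\]
Each $F^{(j)}$ has a primitive that is $O(Au^{1-\sigma})$. Integrating by parts, we find that \eqref{osc} is bounded by a constant times
\[
A\delta^2\Lambda^{-1}u_*^{-\sigma/2}\le A\delta^2\Lambda^{-1}w^{-\kappa}\le A\delta^2\min\{\Lambda^{-1},m\}.
\]
This completes the proof of Proposition \ref{prop}. \qed

\subsection{The iteration}

\begin{proof}[Proof of Theorem \ref{thm:sys}]
Let $\psi^{(-1)}=0$, and let $\psi^{(j+1)}$ solve $\Box\psi^{(j+1)}=\cN(\psi^{(j)})$ with the given data. Thus $\psi^{(0)}=\psi^{\rm lin}$. If $A\eps$ is small, Proposition \ref{prop} and induction give
\[
\|\psi^{(j)}\|_\cX\ls\eps,\qquad\|\psi^{(j)}-\psi^{\rm lin}\|_\cX\ls A\eps^2,\qquad j\ge0.
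\]
The argument for \eqref{energy} also gives
\[
\|\cN(\psi^{(j)})-\cN(\psi^{(j-1)})\|_{L^2}\ls\eps t^{-1}\|\pa(\psi^{(j)}-\psi^{(j-1)})\|_{L^2}.
\]
Hence the iterates converge in the norm $\sup_tt^{-1/2}\|\pa\psi(t)\|_{L^2}$. The limit solves \eqref{sys} and inherits the bounds. Its smoothness and uniqueness follow from the standard local theory.
\end{proof}

By truncating $F$, we obtain control for a long time without any condition on its mean.

\begin{corollary}\label{cor}
Consider any system \eqref{sys}. Fix $p\ge1$ and a free wave $\psi^0$ with smooth data in the unit ball. For small $\eps$, the solution with the data of $\eps\psi^0$ exists in $\{t\ge3,\ u\le2\eps^{-p}\}$. In this region $\psi$ satisfies \eqref{X2} and \eqref{X3} with constant $O(\eps)$, and $\psi-\eps\psi^0$ satisfies them with constant $O(\eps^{3/2})$. Here $\sigma=1/(2p)$.
\end{corollary}

\begin{proof}
Let $U=2\eps^{-p}$. Multiply $F$ by a cutoff at scale $U$ that equals $1$ for $u\le U$ and vanishes for $u\ge2U$. The primitive is then $O(U^\sigma u^{1-\sigma})$, so Theorem \ref{thm:sys} applies with $A\sim\eps^{-1/2}$. The set $\{u\le U\}$ contains the past of each of its points, so the truncation does not affect the solution there.
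\end{proof}

\section{The resonant case}

In this section we prove Theorem \ref{thm:main}(ii). The form $\langle\bar\cR[X,Y],W\rangle$ is skew in $(Y,W)$. If it were also symmetric in $(X,Y)$, it would vanish. Hence $\bar\cR[X,Y]\ne\bar\cR[Y,X]$ for some $X,Y$. Let $f\in C_c^\infty((2,4);\R^n)$ trace a loop of nonzero area in the plane spanned by $X$ and $Y$. Then
\[
\mathbf n:=\int\bar\cR[f(q),f'(q)]\,dq\ne0.
\]
We take $\psi^0=(f(t-r)-f(t+r))/r$ in Corollary \ref{cor}. The solution then exists up to $T=\eps^{-p}$.

Let $\psi^1$ solve $\Box\psi^1=F(u)[\psi^0,\pa_v\psi^0]$ with zero data. As in \eqref{cubic} and \eqref{h}, the corollary gives
\[
u\big|\cN(\psi)-\eps^2\Box\psi^1\big|\ls\eps^{5/2}u^{-1}w^{-1-\kappa/2}\jz^{-5/2},\qquad u\le T.
\]
The point $(t,x)=(T,0)$ has coordinates $u=w=T$, $z=0$, and $\psi^0$ vanishes there. Lemmas \ref{lem:rep} and \ref{lem:est} imply
\[
T\psi(T,0)=\eps^2\,T\psi^1(T,0)+O(\eps^{5/2}).
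\]
For large $r$ we have $\pa_v\psi^0=\frac{1-\omega_1}{2r}f'(q)+O(r^{-2})$, where $\omega=x/r$. On the backward cone of $(T,0)$ we have $r=(T-q)/2$ and $u=q+r(1-\omega_1)$. Kirchhoff's formula therefore gives
\[
T\psi^1(T,0)=-\frac1{8\pi}\int\!\!\int_{\mathbb S^2}(1-\omega_1)\,F\big(q+r(1-\omega_1)\big)[f(q),f'(q)]\,d\omega\,dq+O(T^{-1}).
\]
An integration by parts shows that
\[
\int_{\mathbb S^2}(1-\omega_1)F\big(q+r(1-\omega_1)\big)\,d\omega=2\pi\int_0^2sF(q+rs)\,ds\longrightarrow16\pi\bar\cR\qquad(r\to\infty).
\]
Thus $T\psi^1(T,0)\to-2\mathbf n$, which proves the lower bound. Taking $p>1/\kappa$ contradicts \eqref{decay}. \qed

\section{The geodesic case}

In this section we prove Theorem \ref{thm:geo}.

\subsection{Setting up the problem}

Let $k=\pm1$ be the curvature of $\cM$. We choose data in a totally geodesic surface containing $\gamma$. This surface is the fixed set of an isometry, so the solution stays in it. In Fermi coordinates $(\vartheta,\chi)$ its metric is $a\,d\vartheta^2+d\chi^2$, where $a=\cos^2\chi$ or $a=\cosh^2\chi$. In both cases $a=1-k\chi^2+O(\chi^4)$.

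Write $\vartheta=u+\theta$. Up to a total derivative, the Lagrangian is
\begin{equation}\label{lag}
Q_0(\chi,\chi)+aQ_0(\theta,\theta)-4(a-1)\pa_v\theta .
\end{equation}
Its Euler--Lagrange equations,
\begin{equation}\label{EL}
\Box\chi=\frac{a'}2\big(Q_0(\theta,\theta)-4\pa_v\theta\big),\qquad\pa^\alpha(a\,\pa_\alpha\theta)=2\pa_va,
\end{equation}
are of the form \eqref{sys}.

Let $\theta^0,\chi^0$ be free waves with smooth data in the unit ball. Let $f=\lim r\theta^0$ and $g=\lim r\chi^0$ be their radiation fields, the limits being taken at fixed $(q,\omega)$. We require that
\begin{equation}\label{sign}
\mathcal I:=k\int_{\mathbb S^2}\!\int(1-\omega_1)\,g^2\,\pa_qf\,dq\,d\omega<0.
\end{equation}
Radial waves realize any $f,g\in C_c^\infty(2,4)$, so this can be arranged. The data for $(\theta,\chi)$ are those of $\eps(\theta^0,\chi^0)$.

Suppose, for a contradiction, that the solution is global and satisfies \eqref{both}. Set
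\[
U=\eps^{-3},\qquad\Psi=(X,Y)=(u\theta,u\chi).
\]
For $u\le2U$, and hence for $t\le U$, the solution is controlled by Corollary \ref{cor}. For $t\ge U$ its distance from $\gamma(u)$ is at most $U^{-7/8}$. By continuity, $\theta$ and $\chi$ are globally defined and small, and
\begin{equation}\label{hyp}
|\theta|+|\chi|\ls t^{-7/8},\qquad|X|+|Y|\le C_*\Lambda^{-1}.
\end{equation}
The constant $C_*$ is finite, but we have no bound for it. Until Section \ref{ss:end}, implicit constants are independent of $\eps$ and $C_*$.

The conserved energy of \eqref{lag} is $\int\big(|\pa\chi|^2+a|\pa\theta|^2-2(a-1)\pa_{x_1}\theta\big)dx$. Since $\int\chi^4dx\ls1$ by \eqref{hyp}, we obtain
\begin{equation}\label{E}
\|\pa\theta(t)\|_{L^2}\ls1 .
\end{equation}

\subsection{Two identities}

We measure derivatives of $\Psi$ in the metric $a\,dX^2+dY^2$. Up to a total $w$-derivative, $u^2$ times \eqref{lag} equals
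\[
-4\langle L\Psi,\Psi_w\rangle+u^{-2}|\nabla_z\Psi|^2+u^{-1}\beta X_w,\qquad\beta=-4(a-1)(u^2-X),
\]
where $a$ is evaluated at $Y/u$. Let $\beta_u$ be the derivative of $\beta$ at fixed $(X,Y)$. Then
\[
\beta=4kY^2\big(1+O(\chi^2+|\theta|)\big),\qquad|\beta_u|\ls u\chi^4+\chi^2|\theta|.
\]
The Noether identities for the vector fields $\pa_w$ and $uL$ read, modulo divergences in $z$,
\begin{gather}
L\big(4|\Psi_w|^2\big)+\pa_w\big(u^{-2}|\nabla_z\Psi|^2\big)=0,\label{N1}\\
L\mathfrak h+\pa_w\mathfrak f=-u^{-2}|\nabla_z\Psi|^2-\chi a'u^{-2}|\nabla_zX|^2+\mathfrak r,\label{N2}
\end{gather}
where
\[
\mathfrak h=u^{-1}|\nabla_z\Psi|^2+\beta X_w,\qquad\mathfrak f=4u|L\Psi|^2-\beta\,LX,\qquad\mathfrak r=(\beta_u+4\chi a'LX)X_w .
\]
Since $|LX|\ls|\theta|+t|\pa\theta|$, we have
\begin{equation}\label{r}
|\mathfrak r|\ls\big(u\chi^4+\chi^2|\theta|+t\chi^2|\pa\theta|\big)|X_w| .
\end{equation}

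We integrate these identities over the compact sets $\cK\cap\{u'\le u,\ w\le W\}$ and let $W\to\infty$. The divergences in $z$ disappear, and the initial disc contributes $O(\eps^2)$. Moreover,
\[
\mathfrak f\ge-Cu^{-1}\beta^2\ge-CC_*^4u^{-1}\Lambda^{-4}.
\]
So the negative part of the flux through $\{w=W\}$ tends to zero, and this flux can be dropped from our upper bounds.

Integrals $dw\,dz$ are taken over a slice of $\cK$ with $u$ fixed. Define
\[
H(u)=\int\beta X_w\,dw\,dz,\qquad\cH(u)=\int\mathfrak h\,dw\,dz,\qquad\cD(u)=\int_2^u\!\int u'^{-2}|\nabla_z\Psi|^2\,dw\,dz\,du'.
\]
From \eqref{N1} we get
\begin{equation}\label{P}
\int|\Psi_w|^2\,dw\,dz\ls\eps^2 .
\end{equation}
In particular, $H(u)$ converges absolutely.

Next let $W\ge4$. Integrating \eqref{N1} over $\{w\ge W\}$ bounds $4\int_{w\ge W}|\Psi_w|^2\,dw\,dz$ by the flux through $\{w=W\}$. A further integration in $W$ gives
\begin{equation}\label{tail}
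\int_{w\ge2W}w|\Psi_w|^2\,dw\,dz\le\int_2^u\!\int_{w\ge W}u'^{-2}|\nabla_z\Psi|^2\,dw\,dz\,du'.
\end{equation}

\subsection{A negative quantity}

We first consider $u\le U$. By Corollary \ref{cor} and \eqref{dv},
\[
|\Psi|+|\nabla_z\Psi|\ls\eps\min\{\Lambda^{-1},m\},\qquad|\pa\theta|\ls\eps/t,\qquad|\Psi_w|\ls\eps m\jz/w .
\]
Multiplying \eqref{N2} by $u$, we get
\[
L(u\mathfrak h)+\pa_w(u\mathfrak f)=\beta X_w-\chi a'u^{-1}|\nabla_zX|^2+u\mathfrak r .
\]
By \eqref{r}, the last two terms are $O(\eps^4u^{-3}\Lambda^{-4}+\eps^4u^{-1}\Lambda^{-2}m\jz/w)$. Their integral over each slice is $O(\eps^4)$. Hence
\begin{equation}\label{early}
u\cH(u)\le\int_2^uH(u')\,du'+C\eps^2+C\eps^4u,\qquad u\le U.
\end{equation}
In particular, $\cD(U)$ is finite.

By the corollary again,
\[
H(u)=4k\eps^3\int(u\chi^0)^2\,\pa_w(u\theta^0)\,dw\,dz+O(\eps^{7/2}).
\]
Let $u\to\infty$ at fixed $(w,z)$. Then $q\to w/\jz^2$ and $u/r\to1-\omega_1=2/\jz^2$. Here $z$ is the stereographic projection of the limiting direction $\omega$, so $d\omega=(1-\omega_1)^2dz$. The integrand is dominated by a multiple of $w^{-1-3\kappa}\jz^{-4}$. Thus $k$ times the integral converges to $\mathcal I$. From \eqref{sign} and \eqref{early} we conclude that, for small $\eps$,
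\begin{equation}\label{neg}
\cH(U)\le2\mathcal I\eps^3<0 .
\end{equation}

We now consider $u\ge U$. By \eqref{hyp} and \eqref{r},
\[
|\mathfrak r|\ls\big(t^{-5/2}+t^{-3/4}|\pa\theta|\big)|X_w|.
\]
We have $\int t^{-5}dw\,dz\ls u^{-4}$. So Cauchy--Schwarz, \eqref{E} and \eqref{P} give
\[
\int_U^\infty\!\!\int|\mathfrak r|\,dw\,dz\,du\ls\frac\eps U+\Big(\int_{t\ge U/2}t^{-3/2}|\pa\theta|^2\,dt\,dx\Big)^{1/2}\Big(\int_U^\infty\frac{\eps^2}{u^2}\,du\Big)^{1/2}\ls\eps U^{-3/4}=\eps^{13/4}.
\]
The second term on the right of \eqref{N2} is absorbed by the first, since $\chi$ is small. Using \eqref{neg}, we obtain
\begin{equation}\label{key}
H(u)+\tfrac12\big(\cD(u)-\cD(U)\big)\le\mathcal I\eps^3<0\qquad\text{for all }u\ge U.
\end{equation}

\subsection{The contradiction}\label{ss:end}

We now fix $\eps$, and allow constants to depend on $\eps$ and $C_*$. The next lemma uses the fact that the source $a-1$ in the second equation of \eqref{EL} has a sign.

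\begin{lemma}\label{lem:Y}
Uniformly in $W\ge2$,
\[
\int_U^\infty\!\int_W^{2W}\!\!\int Y^4\,dz\,\frac{dw}w\,\frac{du}u\ls1 .
\]
\end{lemma}

\begin{proof}
Let $u_0=\max\{U,W\}$. By \eqref{hyp},
\begin{equation}\label{Ypt}
\int Y^4\,dz\ls\min\{1,u/w\}^3 .
\end{equation}
This handles the range $u\le2u_0$. For the remaining range we use the test function
\[
\varphi=u^{-1}\jz^{-4}\,b(w/W)\,\zeta(u).
\]
Here $b$ is smooth and nonincreasing, $b(s)=1$ for $s\le\frac12$, $b(s)=0$ for $s\ge4$, and $b'<0$ on $[1,2]$. The cutoff $\zeta\ge0$ equals $1$ on $[2u_0,u_1]$, is supported in $[u_0,2u_1]$, and satisfies $|\zeta'|\ls1/u$. By \eqref{EL},
\begin{equation}\label{weak}
2\int(a-1)\,\pa_v\varphi\,dt\,dx=-\int\theta\,\Box\varphi\,dt\,dx+\int(a-1)\,Q_0(\theta,\varphi)\,dt\,dx .
\end{equation}

By \eqref{box} and the boundedness of $X$, the first term on the right is bounded by a constant times
\[
\int|\zeta'|\,du+W\int_{u_0}^\infty u^{-2}\,du\ls1.
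\]
On $\cK\cap\operatorname{supp}\varphi$ we have $q\le4W$, $t\ge W/2$ and $t\sim u\jz^2$. The formulas $\pa_y=u^{-1}\pa_z-2z\pa_w$ and $\pa_u=L-z\cdot\pa_y-|z|^2\pa_v$ show that $|\pa\varphi|\ls u^{-1}\jz^{-2}\ls t^{-1}$ there. Since $|a-1|\ls t^{-2}$, the bound \eqref{E} shows that the second term is at most a constant times
\[
\int_{W/2}^\infty t^{-3}(t^2W)^{1/2}\,dt\ls1 .
\]

The integrand on the left of \eqref{weak} has a fixed sign, and $|a-1|\gtrsim\chi^2$. Therefore
\[
\int_{2u_0}^{u_1}\!\int_W^{2W}\!\!\int Y^2\jz^{-4}\,dz\,\frac{dw}w\,\frac{du}u\ls1 .
\]
Since $Y^4\ls Y^2\jz^{-4}$, the lemma follows by letting $u_1\to\infty$.
\end{proof}

Let $\cY(u)=\int Y^4w^{-1}dw\,dz$. We sum Lemma \ref{lem:Y} over dyadic $W\le u_1$, and use \eqref{Ypt} for $w\ge u_1$. This gives
\begin{equation}\label{avg}
\int_U^{u_1}\cY(u)\,\frac{du}u\ls\log u_1 .
\end{equation}
By Cauchy--Schwarz, \eqref{P} and \eqref{tail},
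\[
|H(u)|\ls\int Y^2|X_w|\,dw\,dz\ls(1+\cD(u))^{1/2}\,\cY(u)^{1/2}.
\]
Together with \eqref{key}, this implies $\cD(u)\ls1+\cY(u)$. By \eqref{avg}, $\cY$ is bounded along a sequence $u\to\infty$. Since $\cD$ is nondecreasing, it is bounded.

It follows that the right side of \eqref{tail} is at most some $\tau(W)$, independent of $u$, with $\tau(W)\to0$ as $W\to\infty$. Splitting $H$ at $w=2W$, we get
\[
|H(u)|\ls\Big(\int_{w\le2W}Y^4\,dw\,dz\Big)^{1/2}+\tau(W)^{1/2}\,\cY(u)^{1/2}.
\]
We average this over $[U,u_1]$ with respect to $du/u$, and let $u_1\to\infty$. The average of the first term tends to zero, by Lemma \ref{lem:Y}. The average of the second is $O(\tau(W)^{1/2})$, by \eqref{avg}. Since $W$ is arbitrary, the averages of $|H|$ tend to zero. But \eqref{key} gives $H(u)\le\mathcal I\eps^3<0$ for all $u\ge U$. This contradiction proves the first assertion of Theorem \ref{thm:geo}.

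For the last assertion, suppose that the solution is global and that $t\,d(\phi,\gamma(u))\le\eps^{-p}$. Then $d(\phi,\gamma(u))\le t^{-7/8}$ for $t\ge\eps^{-8p}$. For $t\le\eps^{-8p}$ the same bound follows from Corollary \ref{cor}, once $\eps$ is small. Thus \eqref{both} would hold, which we have ruled out. \qed

\end{document}
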